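\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\title[A Hazzidakis type inequality]{%
  A Hazzidakis type inequality for isometric immersions
  between space forms with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\Hess}{\operatorname{Hess}}
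\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{abstract}
We study $n$-manifolds of curvature $-1$ immersed with flat normal bundle
in a space form of larger curvature.
We bound the hyperbolic volume covered by a cube in principal coordinates,
independently of the size of the cube.
The bound involves only the pointwise minimum of two invariants:
the size of the second fundamental form, and the \emph{drift} of the
principal coordinates.
Consequently, Hilbert's theorem holds in every dimension for immersions
on which this minimum is bounded in some half-space.
In codimension $n-1$, this covers immersions whose principal radii are
uniformly Lipschitz along their own lines of curvature.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Sigma^m(c)$ be the simply connected $m$-dimensional space form of
curvature $c$, and write $H^n=\Sigma^n(-1)$.
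The following is known about smooth isometric immersions of $H^n$
into Euclidean space.
\begin{itemize}
\item
There is none of $H^2$ into $\R^3$, by Hilbert \cite{Hilbert}.
\item
There are local ones into $\R^{2n-1}$, but not into $\R^{2n-2}$,
by Cartan \cite{Cartan}.
\item
There is a global one into $\R^{2n}$, by recent work of
Guimar\~aes \cite{Guimaraes}.
\end{itemize}
When the two curvatures are equal and the codimension is low,
the relative nullity foliation controls the global picture.
This is so in the theorem of O'Neill-Stiel \cite{OS}
and in its extension to wave fronts by Honda \cite{Honda}.
No such foliation exists when the ambient curvature is the larger one.
The central problem in that case goes back to Moore \cite{Moore}:
{\it Is it impossible to immerse $H^n$ isometrically into $\R^{2n-1}$?}
In this codimension the normal bundle is flat, and
Dajczer-Onti-Vlachos \cite{DOV} pose the problem for flat normal bundles
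of any rank.

Xavier \cite{Xavier} and Nikolayevsky \cite{Nikolayevsky}
excluded complete hyperbolic manifolds which are not simply connected.
For $H^n$ itself, the mean curvature must be unbounded
(Bolotov \cite{Bolotov}), and the second fundamental form must grow
at least exponentially \cite{DOV}.
A preprint of Moore \cite{Moore2} announces a full solution in codimension
$n-1$ by the Gauss-Bonnet formula, while the later paper \cite{Guimaraes}
still refers to the statement as a conjecture.
We have not verified \cite{Moore2} and do not use it.

The hypothesis of bounded second fundamental form already fails on the cusp
of a pseudosphere.
In this paper, we give an obstruction which puts no restriction
on the growth of the second fundamental form.
We do not settle either of the two problems above in full
(see Remark \ref{rem:open}).

Let $f:M^n\to\Sigma^{n+p}(c)$ $(n\ge2,\ c>-1)$ be an isometric immersion
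with flat normal bundle, where $(M^n,g)$ has curvature $-1$.
It has \emph{principal coordinates} $(u_1,\dots,u_n)$, in which
\[
  g=\sum_{k=1}^n v_k^2\,du_k^2,\qquad
  v_k=\Bigl(1+\frac{|\eta_k|^2}{1+c}\Bigr)^{-1/2}.
\]
Here $\eta_1,\dots,\eta_n$ are the principal normals.
We call $v_1,\dots,v_n$ the (normalized) \emph{principal radii}.
The function $m:=\max_k(1/v_k)$ measures the size of the
second fundamental form.
We introduce a second function $\kappa$, the \emph{drift}
(Definition \ref{def:drift}).
In codimension $n-1$, it is bounded as soon as, at each point,
\emph{some} convex combination of the curvature vectors of the
asymptotic curves has bounded components in principal coordinates.
The combination may vary from point to point in any way.

Our main result is the following.

\begin{introtheorem}\label{thm:main}
Let $n\ge2$ and $c>-1$.
There is no isometric immersion $f:H^n\to\Sigma^{n+p}(c)$ with flat normal
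bundle such that $\min\{m,\kappa\}$ is bounded on some half-space of $H^n$.

In particular, there is no isometric immersion $f:H^n\to\Sigma^{2n-1}(c)$
such that, on some half-space, each principal radius has bounded derivative
with respect to arclength along its own lines of curvature.
\end{introtheorem}

In the second assertion, nothing is assumed on the derivatives of $v_k$
in the other $n-1$ principal directions.
These derivatives determine the Levi-Civita connection in the principal
frame, so no bound on the rotation of that frame is required.

For surfaces in $\R^3$, the formula of Hazzidakis \cite{Hazzidakis} makes
Hilbert's theorem quantitative: an asymptotic rectangle has area less than
$2\pi$, however long its sides are.
Our method gives an inequality of the same kind in all dimensions.
Set $Q_R:=[-R,R]^n$.

\begin{introtheorem}\label{thm:Haz}
Let $f:Q_{2R}\to\Sigma^{n+p}(c)$ $(n\ge2,\ c>-1)$ be an immersion with
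flat normal bundle and curvature $-1$, parametrized by principal coordinates,
and let $\varphi:Q_{2R}\to H^n$ be its developing map.
Suppose that $\min\{m,\kappa\}\le B$ on $Q_{2R}$. Then
\[
  \Vol\varphi(Q_R)\le C\,(B\log 2B)^{n-1},
\]
and every geodesic ball contained in $\varphi(Q_R)$ has radius at most
$\log B+C$.
Here $C$ depends only on $n$.
\end{introtheorem}

To prove these theorems, we show by a maximum principle that the preimage of
each half-space contains a definite fraction of the boundary of every large cube.
This limits the number of disjoint half-spaces.
Counting disjoint domains of growth is the idea behind the
Denjoy-Carleman-Ahlfors theorem.
It was used by Li-Wang \cite{LW} to show that certain harmonic maps have
image in the convex hull of finitely many ideal points
(see also \cite{HTTW}).
In codimension $n-1$, the developing map satisfies a harmonic map equation
with an explicit first order term (Lemma \ref{lem:drift}).
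Moreover, this term matters only where the second fundamental form is large.

Section \ref{sec:prelim} recalls principal coordinates and
half-spaces.
In Section \ref{sec:drift}, we define the drift, compute it in
codimension $n-1$, and give examples.
Theorems \ref{thm:main} and \ref{thm:Haz} are proved in
Section \ref{sec:proof}.
In Section \ref{sec:codim}, we describe what an immersion in codimension
$n-1$ would have to look like near each ideal point.

\section{Preliminaries}\label{sec:prelim}

All maps are smooth, and $n\ge2$.
The letter $C$ denotes positive constants depending only on $n$.

\subsection{Principal coordinates}
Let $(M^n,g)$ have constant curvature $-1$, and let
$f:M^n\to\Sigma^{n+p}(c)$ $(c>-1)$ be an isometric immersion with flat normal
bundle and second fundamental form $\alpha$.
Locally there are an orthonormal frame $\{e_1,\dots,e_n\}$ and normal
fields $\eta_1,\dots,\eta_n$ with $\alpha(e_i,e_j)=\delta_{ij}\eta_i$.
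The Gauss equation reads
\begin{equation}\label{eq:Gauss}
  \inner{\eta_i}{\eta_j}=-(1+c)\qquad(i\ne j).
\end{equation}
Thus the $\eta_i$ are distinct, and the frame is unique up to order and signs.
We define $v_k\in(0,1)$ and $m$ as in the introduction.

\begin{fact}[\cite{Cartan, Moore}, see also \cite{DOV}]\label{fact:coord}
The vector fields $v_1e_1,\dots,v_ne_n$ commute.
If $p=n-1$, the normal bundle of every isometric immersion
$M^n\to\Sigma^{n+p}(c)$ is flat.
\end{fact}

Coordinates with $\partial_k:=\partial/\partial u_k=v_ke_k$ are called
\emph{principal coordinates}.
The flat metric
\[
  g_\#:=\sum_k du_k^2=g+\frac{1}{1+c}\,I\!I\!I,
\]
where $I\!I\!I$ is the third fundamental form, is globally defined.
It plays the role of the lift metric of a front (cf.\ \cite{Honda}),
so we call $f$ \emph{weakly complete} if $g_\#$ is complete.
In that case the principal coordinates identify the universal cover of $M^n$
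with $\R^n$.
Since $g\le g_\#$, completeness of $g$ implies weak completeness.

Let $D\subset\R^n$ be a convex domain of principal coordinates.
The \emph{developing map} is a local isometry $\varphi:(D,g)\to H^n$;
it is unique up to isometries of $H^n$.
From $g\le g_\#$ we get
\begin{equation}\label{eq:Lip}
  d(\varphi(x),\varphi(y))\le|x-y|\qquad(x,y\in D),
\end{equation}
where $d$ is the hyperbolic distance and $|\cdot|$ the Euclidean norm.
If $M^n=H^n$, then we may take $D=\R^n$, and $\varphi$ is a diffeomorphism.

\subsection{Half-spaces and convex hulls}
A \emph{half-space} $\mathcal H\subset H^n$ is a component of the complement
of a totally geodesic hypersurface.
Its \emph{height function} is $w:=\sinh s$, where $s$ is the signed distance
to $\partial\mathcal H$, positive on $\mathcal H$.
In the hyperboloid model, $w$ is the inner product with a unit spacelike
vector. Hence
\begin{equation}\label{eq:height}
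  \Hess w=w\,g,\qquad |\nabla w|_g^2=1+w^2 .
\end{equation}
We also write $w$ for $w\circ\varphi$.
The next fact is used only for the volume estimate in Theorem \ref{thm:Haz}.

\begin{fact}[Benjamini-Eldan \cite{BE}]\label{fact:BE}
The convex hull of $N$ points in $H^n$ has volume at most $CN$.
\end{fact}

\section{The drift of principal coordinates}\label{sec:drift}

Let $\Gamma_{ij}^k$ be the Christoffel symbols of $g$ in principal coordinates.
For a symmetric matrix $a=(a_{ij})$, define $\Gamma(a)\in\R^n$ by
$\Gamma^k(a):=\sum_{i,j}a_{ij}\Gamma_{ij}^k$.

\begin{definition}\label{def:drift}
A positive semi-definite matrix $a$ is \emph{admissible} at a point
if $\sum_i a_{ii}v_i^2=1$ there.
The \emph{drift} of $f$ at that point is
\[
  \kappa:=\inf\bigl\{\tr a+|\Gamma(a)|\ ;\ a\text{ is admissible}\bigr\}.
\]
\end{definition}

Principal coordinates are unique up to order, signs and translations.
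So $\kappa$ is a well-defined function on $M^n$.
Note that $m\ge1$ and $\kappa\ge1$.

Suppose now that $p=n-1$.
By \eqref{eq:Gauss}, the $n$ vectors $v_k\,(1,\eta_k/\sqrt{1+c})$
are orthonormal in the direct sum of $\R$ and the normal space.
This sum has dimension $n$, so they form a basis.
Expanding $(1,0)$ in this basis, we obtain
\begin{equation}\label{eq:sum}
  \sum_k v_k^2=1,\qquad \sum_k v_k^2\eta_k=0 .
\end{equation}
Hence, for each $\sigma\in\{\pm1\}^n$, the field
$X_\sigma:=\sum_k\sigma_k\partial_k$ has unit length and satisfies
$\alpha(X_\sigma,X_\sigma)=0$.
Its integral curves are the \emph{asymptotic curves}.
The curvature vector $\nabla_{X_\sigma}X_\sigma$ has components $\Gamma(a)$,
where $a_{ij}=\sigma_i\sigma_j$.

\begin{lemma}\label{lem:drift}
Let $p=n-1$.
Every positive semi-definite matrix $a$ with $a_{11}=\dots=a_{nn}=1$ is
admissible, and
\begin{equation}\label{eq:drift}
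  \Gamma^k(a)=2\sum_j a_{kj}\,\partial_j\log v_k .
\end{equation}
In particular,
\begin{equation}\label{eq:own}
  \kappa\le n+2\Bigl(\sum_k e_k(v_k)^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Admissibility follows from \eqref{eq:sum}.
Since $g$ is diagonal, the only Christoffel symbols which can be non-zero are
\[
  \Gamma^k_{kj}=\Gamma^k_{jk}=\partial_j\log v_k\quad(\text{all }j),\qquad
  \Gamma^k_{ii}=-\frac{v_i\,\partial_kv_i}{v_k^2}\quad(i\ne k).
\]
Differentiating $\sum_iv_i^2=1$ gives
$\sum_{i\ne k}\Gamma^k_{ii}=\partial_k\log v_k$, and \eqref{eq:drift} follows.
For the identity matrix we get $\Gamma^k(I)=2\partial_k\log v_k=2e_k(v_k)$,
which proves \eqref{eq:own}.
\end{proof}

The case $a=I$ says that the tension field of $\varphi:(D,g_\#)\to H^n$
equals $2\sum_k e_k(v_k)\,\partial_k\varphi$.
The next two examples show that a bound on $\kappa$ controls neither
the second fundamental form nor the oscillation of the principal frame.

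\begin{example}[Pseudospheres]\label{ex:Schur}
Take $c_2,\dots,c_n>0$ with $\sum_j c_j^2=1$.
The classical immersion
\[
  f(u)=\Bigl(u_1-\tanh u_1,\ \frac{c_2e^{iu_2}}{\cosh u_1},\ \dots,\
  \frac{c_ne^{iu_n}}{\cosh u_1}\Bigr)\in\R\times\C^{n-1}\qquad(u_1>0)
\]
has $v_1=\tanh u_1$ and $v_j=c_j/\cosh u_1$ for $j\ge2$.
The region $\{u_1\ge1\}$ is isometric to a horoball, and $m$ is unbounded there.
On the other hand, $\kappa\le n+2/(\sinh u_1\cosh u_1)$ by \eqref{eq:own}.
A horoball contains geodesic balls of every radius.
So a bound on $\kappa$ over a geodesic ball alone does not limit its radius.
\end{example}

\begin{example}[Rapidly oscillating surfaces]\label{ex:wave}
Let $n=2$, $c=0$, $u_1=s+t$ and $u_2=s-t$.
A solution of $\theta_{st}=\sin\theta\cos\theta$ with $0<\theta<\pi/2$ defines
a surface of curvature $-1$ in $\R^3$ with
$(v_1,v_2)=(\cos\theta,\sin\theta)$.
For $0<\delta<1/10$ and $N>0$, solve this equation on $[0,1]^2$ with
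\[
  \theta(s,0)=\delta(2+\sin Ns),\qquad \theta(0,t)=2\delta .
\]
The integral equation
$\theta(s,t)=\theta(s,0)+\int_0^s\!\int_0^t\sin\theta\cos\theta$
yields $\delta\le\theta\le7\delta$ and $|\theta_t|\le7\delta$.
Applying \eqref{eq:drift} to the asymptotic field
$\partial_t=\partial_1-\partial_2$, we see that $\kappa$ is bounded
independently of $\delta$ and $N$.
However, $m\ge1/(7\delta)$, and the connection form
$\theta_s\,ds-\theta_t\,dt$ has size at least $\delta N$ at the origin.
\end{example}

\section{Growth of height functions}\label{sec:proof}

In this section the codimension is arbitrary.
We fix $B\ge1$ and set
\[
  \varepsilon:=\frac1{3B}.
\]

\subsection{A maximum principle}

\begin{lemma}\label{lem:growth}
Let $D\subset\R^n$ be a closed cube of principal coordinates with developing
map $\varphi$, and let $\mathcal H$ be a half-space with height function $w$.
Suppose that $\min\{m,\kappa\}\le B$ on $\varphi^{-1}(\mathcal H)$.
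Then, for each $x\in\varphi^{-1}(\mathcal H)$, there exists $y\in\partial D$
such that
\[
  w(y)\ge\tfrac12\,w(x)\,e^{\varepsilon|y-x|}.
\]
\end{lemma}

\begin{proof}
We write $\partial$ and $\partial^2$ for the Euclidean gradient and Hessian.
The function $\psi(u):=(1+|u-x|^2)^{1/2}$ satisfies $|\partial\psi|\le1$ and
$\partial^2\psi\le I$.
Let $y\in D$ be a maximum point of $w\,e^{-\varepsilon\psi}$.
Then $w(y)>0$, so $y\in\varphi^{-1}(\mathcal H)$.

Suppose that $y$ is an interior point of $D$.
Then $\log w-\varepsilon\psi$ has a local maximum at $y$, and at this point
\begin{equation}\label{eq:contact}
  |\partial w|\le\varepsilon w,\qquad
  \partial^2w\le(\varepsilon^2+\varepsilon)\,w\,I\le2\varepsilon w\,I .
\end{equation}
The first inequality and \eqref{eq:height} give
\[
  w^2<|\nabla w|_g^2=\sum_k\frac{(\partial_kw)^2}{v_k^2}
  \le m^2\varepsilon^2w^2 ,
\]
and hence $m(y)>3B$.
Next, let $a$ be admissible at $y$.
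Contracting $\Hess w=wg$ with $a$ and using \eqref{eq:contact}, we have
\[
  w=\sum_{i,j}a_{ij}\,\partial_i\partial_jw-\sum_k\Gamma^k(a)\,\partial_kw
  \le2\varepsilon w\,\bigl(\tr a+|\Gamma(a)|\bigr).
\]
Hence $\kappa(y)\ge3B/2$.
Thus $\min\{m,\kappa\}>B$ at $y$, contrary to the assumption.

Therefore $y\in\partial D$.
Since $\psi(x)=1$ and $\psi(y)\ge|y-x|$, we obtain
$w(y)\ge e^{-\varepsilon}w(x)e^{\varepsilon|y-x|}$.
Finally, $e^{-\varepsilon}\ge e^{-1/3}>1/2$.
\end{proof}

For each $R>0$, subdividing the faces of $Q_{2R}$ gives a finite set
$Z_R\subset\partial Q_{2R}$ such that
\begin{equation}\label{eq:net}
  \#Z_R\le C_0B^{n-1},\qquad
  \min_{z\in Z_R}|y-z|\le\frac{\varepsilon R}{2}
  \quad\text{for all } y\in\partial Q_{2R}.
\end{equation}
By scaling, the constant $C_0$ depends only on $n$ and not on $R$.

\begin{proposition}\label{prop:count}
Let $Q_{2R}$ be a cube of principal coordinates, and let
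$\mathcal H_1,\dots,\mathcal H_N$ be pairwise disjoint half-spaces with
height functions $w_1,\dots,w_N$.
Suppose that, for each $j$, we have $\min\{m,\kappa\}\le B$ on
$\varphi^{-1}(\mathcal H_j)$ and $w_j\ge1$ at some point of $Q_R$.
Then $N\le C_0B^{n-1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:growth}, there is $y_j\in\partial Q_{2R}$ with
\[
  w_j(y_j)\ge\tfrac12e^{\varepsilon R}>\sinh(\varepsilon R).
\]
So $\mathcal H_j$ contains the ball of radius $\varepsilon R$ about
$\varphi(y_j)$.
By \eqref{eq:Lip} and \eqref{eq:net}, it contains a point of $\varphi(Z_R)$.
Since the half-spaces are disjoint, $N\le\#Z_R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $\min\{m,\kappa\}\le B$ on a half-space $\mathcal H$ of $H^n$.
Fix an integer $N>C_0B^{n-1}$.
Since $n\ge2$, the ideal boundary of $\mathcal H$ contains $N$ disjoint round
discs.
They bound $N$ disjoint half-spaces contained in $\mathcal H$.
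In each of these, choose a point where its height function equals $1$.
The map $\varphi:\R^n\to H^n$ is a diffeomorphism, so all $N$ points lie in
$\varphi(Q_R)$ when $R$ is large.
This contradicts Proposition \ref{prop:count}.

The second assertion follows from the first, by Fact \ref{fact:coord} and
\eqref{eq:own}.
\qed

\subsection{Proof of Theorem \ref{thm:Haz}}
We begin with the radius.
Let $\varphi(Q_R)$ contain a closed ball of radius $r>1$ with center $o$.
For each geodesic ray from $o$, take the hyperplane orthogonal to the ray at
distance $r-1$, and the half-space which it bounds on the side away from $o$.
At the point of the ray at distance $r$, the height function equals
$\sinh1>1$.
Seen from $o$, this half-space has angular radius $\vartheta$, where
$\sin\vartheta=1/\cosh(r-1)$. So $\vartheta\le\pi e^{1-r}$.
The sphere $S^{n-1}$ contains at least $\vartheta^{1-n}/C$ disjoint open discs
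of radius $\vartheta$.
Proposition \ref{prop:count} now gives $e^{(n-1)r}\le CB^{n-1}$,
that is, $r\le\log B+C$.

For the volume, let $P$ be the convex hull of $\varphi(Z_R)$.
We denote by $A_t$ the closed $t$-neighborhood of a set $A\subset H^n$.

\begin{lemma}\label{lem:hull}
$\varphi(Q_R)\subset P_\delta$, where $\delta:=e^{-\varepsilon R/2}$.
\end{lemma}

\begin{proof}
Let $x\in Q_R$ satisfy $s:=d(\varphi(x),P)>0$.
Take the shortest segment from $\varphi(x)$ to $P$, and the hyperplane
orthogonal to it at its endpoint in $P$.
This gives a height function $w$ with $w\le0$ on $P$ and $w(x)=\sinh s$.
By \eqref{eq:Lip} and \eqref{eq:net}, we have $w\le\sinh(\varepsilon R/2)$ on
$\partial Q_{2R}$.
Lemma \ref{lem:growth} therefore yields
\[
  \tfrac12(\sinh s)\,e^{\varepsilon R}\le\sinh(\varepsilon R/2)
  \le\tfrac12e^{\varepsilon R/2}.
\]
Hence $s\le\sinh s\le\delta$.
\end{proof}

\begin{lemma}\label{lem:nbd}
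$\Vol P_\delta\le CB^{n-1}\bigl(1+\delta(1+R)\bigr)$.
\end{lemma}

\begin{proof}
Set $V(t):=\Vol P_t$.
For $0<t<t'$, the nearest point projection maps $\partial P_{t'}$ onto
$\partial P_t$ and does not increase distances.
So the area of $\partial P_t$ is non-decreasing in $t$, and $V$ is convex.
As $\delta\le1$, we get $V(\delta)\le V(0)+\delta V(1)$.
By Fact \ref{fact:BE} and \eqref{eq:net}, $V(0)\le CB^{n-1}$.

Let $S$ be the union of the segments joining one point of $\varphi(Z_R)$ to
all the others.
Each side of a geodesic triangle in $H^n$ lies within distance $1$ of the
union of the other two.
Thus a segment with endpoints in $S$ lies in $S_1$.
By convexity of the distance function, a segment with endpoints in $S_t$
lies in $S_{t+1}$.
By Carath\'eodory's theorem in the Klein model, each point of $P$ lies in a
simplex with at most $n+1$ vertices in $\varphi(Z_R)$.
Hence $P\subset S_n$ and $P_1\subset S_{n+1}$.
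The set $S$ consists of at most $C_0B^{n-1}$ segments, each of length at most
$4\sqrt n\,R$ by \eqref{eq:Lip}.
Therefore $V(1)\le CB^{n-1}(1+R)$.
\end{proof}

Suppose first that $R\ge12B\log2B$. Then
\[
  \delta(1+R)=(1+R)\,e^{-R/(6B)}
  \le\frac{(1+R)\,e^{-R/(12B)}}{2B}\le\frac{1+12B}{2B}\le7 .
\]
Lemmas \ref{lem:hull} and \ref{lem:nbd} give $\Vol\varphi(Q_R)\le CB^{n-1}$.

Suppose next that $R\le12B\log2B$.
A Busemann function $b$ of $H^n$ satisfies $|\nabla b|=1$ and $\Delta b=n-1$.
Apply the divergence theorem to $b\circ\varphi$ on $(Q_R,g)$.
Since $g\le g_\#$, we obtain
\[
  (n-1)\Vol\varphi(Q_R)\le(n-1)\Vol_g(Q_R)
  \le\operatorname{Area}_g(\partial Q_R)\le2n(2R)^{n-1}.
\]
The right-hand side is at most $C(B\log2B)^{n-1}$.
This proves Theorem \ref{thm:Haz}.
\qed

\subsection{Weakly complete immersions}

\begin{corollary}\label{cor:ideal}
Let $M^n$ be connected of curvature $-1$, and let
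$f:M^n\to\Sigma^{n+p}(c)$ $(c>-1)$ be a weakly complete isometric immersion
with flat normal bundle.
If $\min\{m,\kappa\}\le B$ on $M^n$, then the image of the developing map
$\varphi:\R^n\to H^n$ lies in the convex hull of at most $C_0B^{n-1}$
ideal points.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the set of ideal accumulation points of $\varphi(\R^n)$.
Any $N$ distinct points of $\Lambda$ have neighborhoods which are disjoint
half-spaces.
The height function of each of these is unbounded above on $\varphi(\R^n)$.
Thus $\#\Lambda\le C_0B^{n-1}$ by Proposition \ref{prop:count}.

Suppose that some $\varphi(x)$ is not in the convex hull of $\Lambda$.
Strict separation in the closed Klein ball gives a half-space
$\mathcal H\ni\varphi(x)$ whose closure in that ball misses $\Lambda$.
Then $\mathcal H\cap\varphi(\R^n)$ is bounded.
This contradicts Lemma \ref{lem:growth}, applied to large cubes.
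\end{proof}

\section{The case of codimension $n-1$}\label{sec:codim}

In the least codimension, Theorem \ref{thm:main} forces several quantities
to blow up at the same points.

\begin{theorem}\label{thm:codim}
Suppose that $f:H^n\to\Sigma^{2n-1}(c)$ $(c>-1)$ is an isometric immersion.
Then every ideal point of $H^n$ is the limit of a sequence $\{q_j\}$ with the
following properties.
\begin{enumerate}
\item $|\alpha|(q_j)\to\infty$.
\item For some $k$, we have $|e_k(v_k)|(q_j)\to\infty$.
\item There are linear functions $\ell_j$ of the principal coordinates,
of Euclidean norm $1$, such that
\[
  \min_{\sigma\in\{\pm1\}^n}(\Hess\ell_j)_{q_j}(X_\sigma,X_\sigma)\to\infty .
\]
\end{enumerate}
In particular, for large $j$, the curvature vectors of all $2^{n-1}$
asymptotic curves through $q_j$ lie in a common open half-space of
$T_{q_j}H^n$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} to half-spaces shrinking to the given ideal point.
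We obtain points $q_j$ converging to it with $m(q_j)\to\infty$ and
$\kappa(q_j)\to\infty$.
This gives (1).
After passing to a subsequence, \eqref{eq:own} gives (2).

Let $K_j\subset\R^n$ be the set of the vectors $\Gamma(a)$ at $q_j$, where $a$
ranges over the positive semi-definite matrices with unit diagonal.
It is compact and convex.
By Lemma \ref{lem:drift}, its distance from the origin is at least
$\kappa(q_j)-n$, which we may assume positive.
So there is a linear function $\ell_j$ of norm $1$ with
$\ell_j\le n-\kappa(q_j)$ on $K_j$.
Since $X_\sigma\ell_j$ is constant,
\[
  (\Hess\ell_j)(X_\sigma,X_\sigma)
  =-d\ell_j(\nabla_{X_\sigma}X_\sigma)\ge\kappa(q_j)-n
\]
holds at $q_j$ for every $\sigma$.
This proves (3) and the last assertion.
\end{proof}

For instance, no such immersion has an inflection point of some asymptotic
curve at every point of a half-space.
Nor can each principal curvature be constant along its own lines of
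curvature on a half-space.

\begin{remark}\label{rem:open}
For $n=2$ and $p=1$, the formula of Hazzidakis gives the volume bound of
Theorem \ref{thm:Haz} with no dependence on $B$.
Our argument does not recover this, since it gives no control at the points
described in Theorem \ref{thm:codim}.
A bound independent of $B$ for $p=n-1$ would imply Moore's conjecture.
We also do not know whether the dependence on $B$ in Theorem \ref{thm:Haz}
is optimal in higher codimension.
\end{remark}

\end{document}
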